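# Learning in Security Games via Nash Bargaining

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haghtalab, Lykouris, Nietert, and Wei proved that the optimal defense in a Stackelberg security game with $n$ targets can be learned from $\widetilde O(n)$ approximate best responses. Their proof uses a center-of-gravity method, a perturbed Grünbaum inequality, and comparisons of volumes across dimensions.

We give a short, elementary proof of this guarantee by changing the query rule. We query the Nash bargaining solution of the remaining strategies, and progress follows from one application of the AM–GM inequality. The argument also removes $n$ from the logarithm in the query bound, and it tolerates response error that is optimal up to a constant.

As an application, one policy attains both of their regret bounds for security games with non-myopic agents, without knowing the discount factor.

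## 1 Introduction

In a Stackelberg security game (SSG), a *principal* spreads protection over $n$ targets, and an *agent* sees the allocation and picks a target to attack. A principal who does not know the agent's payoffs must infer a good allocation from these attacks. A long-lived agent may attack misleadingly, so the inference has to survive responses that are only approximately optimal.

Haghtalab, Lykouris, Nietert, and Wei [HLNW22] solved this problem with their algorithm Clinch. Let $C$ bound the slopes of the payoffs, and suppose that the canonical optimal strategy $x^\star$ lies in a given box with longest side $\alpha$. Their main result, Theorem 3.9, finds a feasible $\hat x$ with $\|\hat x-x^\star\|_\infty\le\delta$ using $O(n\log\frac{C^2\alpha n}{\delta})$ queries to a $\frac{\delta}{33C^3n}$-approximate best response oracle.

The analysis draws on tools built for cuts in arbitrary directions. In a security game, however, every cut is a lower bound on a single coordinate. This suggests the question we address:

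*Can this one-sided feedback give a near-optimal robust search with an elementary analysis?*

### 1.1 Our contribution

**A short proof of robust search.** Our algorithm Bargain meets this guarantee in the same model, with better parameters (Theorem 3.4). It has three steps.

1. Query the far corner of the largest box that fits above the current lower bounds. Each answer shrinks the largest such box by a factor of $e$, so some query is nearly optimal.
2. Pick out a nearly optimal query by elimination.
3. Bisect each coordinate of that query.

The whole proof is in Sections 2.2 and 3.1. It uses nothing beyond elementary calculus and AM–GM.

| Algorithm | Queries | Tolerated error | Progress argument |
|---|---|---|---|
| Clinch [HLNW22] | $O(n\log\frac{C^2\alpha n}{\delta})$ | $\frac{\delta}{33C^3n}$ | perturbed Grünbaum inequality, dimension reduction |
| Bargain | $O(n\log\frac{2C^2\alpha}{\delta})$ | $\frac{\delta}{4C}$ | AM–GM |

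**Extension to non-myopic agents.** Section 4, which is not needed for the search theorem, treats an agent with discount factor $\gamma$. Write $T_\gamma=1/(1-\gamma)$. Theorems 4.2 and 4.3 of [HLNW22] give regret $\widetilde O(n(\log T+T_\gamma))$ for known $\gamma$, and a factor $\log T$ more for unknown $\gamma$. We obtain the smaller bound without knowing $\gamma$. For SSGs, this answers the question about the cost of an unknown discount factor raised in their conclusion. We do not revisit their applications beyond SSGs.

### 1.2 Related work

Learning an optimal commitment from best responses was studied in [LCM09, BHP14, PSTZ19]. The closest work is [HLNW22], which contains the only earlier proof of a near-linear query bound for general SSGs that we know of. We take several ideas from it and prove everything we use:

- treating a response as a lower bound on one coordinate of $x^\star$;
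- first minimizing the agent's utility, then removing excess coverage by bisection;
- the delays, warm starts, and perturbation used in Section 4.

Proposition 2.2 is a short form of their structural result. That result has precursors in [KJT+09, KYK+11], and conservative strategies come from [BHP14].

Our query point is Nash's bargaining solution [Nas50], whose first-order condition is known as proportional fairness [Kel97]. On a simplex it splits the unallocated mass evenly, so it generalizes the simplex-only rule in Appendix B.1 of [HLNW22]. Measuring progress by a largest inscribed body goes back to the method of inscribed ellipsoids [TKE88], and [CMP21] relates proportional fairness to volume reduction for enclosing simplices. Showing only that *some* iterate is good is standard for cutting planes [Bub15].

Slowing the learner to discipline a discounting agent goes back at least to [ARS13]. Rechecking earlier conclusions is familiar from noisy binary search [FRPU94].

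## 2 Framework

### 2.1 Model and preliminaries

There are $n\ge2$ targets. (With one target, maximal coverage is optimal and there is nothing to learn.) The principal's strategy set $\mathcal X\subseteq[0,1]^n$ is non-empty, closed, and convex. It is also downward closed: $0\le z\le x\in\mathcal X$ implies $z\in\mathcal X$. Vector inequalities are coordinatewise, $e_y$ is a standard basis vector, and $\mathbf 1$ is the all-ones vector.

If the agent attacks $y$ under strategy $x$, the principal receives $u^y(x_y)$ and the agent receives $v^y(x_y)$, both in $[0,1]$. Each $u^y$ is strictly increasing. The functions $v^y$ are unknown, but for a known $C\ge1$,

$$\frac1C\le\frac{v^y(p)-v^y(q)}{q-p}\le C\qquad(0\le p<q\le1).$$

Write

$$V(x)=\max_y v^y(x_y),\qquad V^\star=\min_{x\in\mathcal X}V(x),\qquad \mathsf{BR}^\varepsilon(x)=\{y:v^y(x_y)\ge V(x)-\varepsilon\},$$

and let $\mathsf{BR}=\mathsf{BR}^0$. An *$\varepsilon$-approximate oracle* answers a query $x\in\mathcal X$ with an adversarially chosen element of $\mathsf{BR}^\varepsilon(x)$.

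Let $U^\star$ be the supremum of $u^y(x_y)$ over $x\in\mathcal X$ and $y\in\mathsf{BR}(x)$. A strategy is *optimal* if it attains $U^\star$ with one of its best responses. It is *conservative* if every target with positive coverage is a best response.

### 2.2 Structure of the optimal strategy

Give each target the least coverage that holds the agent to $V^\star$:

$$x^\star_y=\min\{p\in[0,1]:v^y(p)\le V^\star\}.$$

Any minimizer $z$ of $V$ over $\mathcal X$ shows that these sets are non-empty and that $x^\star\le z$. Hence $x^\star\in\mathcal X$. By continuity,

$$v^y(x^\star_y)\le V^\star,\quad\text{with equality if }x^\star_y>0.\tag{1}$$

So $V(x^\star)=V^\star$ and $x^\star$ is conservative. The slope bounds convert information about utility into information about coverage.

**Lemma 2.1.** *For every target $y$, $p\in[0,1]$, and $s\ge0$:*

- *(a) if $v^y(p)\ge V^\star-s$, then $p\le x^\star_y+Cs$;*
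- *(b) if $v^y(p)\le V^\star+s$, then $p\ge x^\star_y-Cs$;*
- *(c) if $v^y(p)>V^\star+s$, then $p<x^\star_y-s/C$.*

*Proof.* Parts (a) and (c) follow from $v^y(x^\star_y)\le V^\star$ and the lower and upper slope bounds, respectively. Part (b) is trivial if $x^\star_y=0$. Otherwise $v^y(x^\star_y)=V^\star$, and the lower slope bound applies. ∎

Next we check that $x^\star$ is the strategy sought in [HLNW22].

**Proposition 2.2.** *The strategy $x^\star$ is the only one that is both conservative and optimal.*

*Proof.* Let $x\in\mathcal X$ and $y\in\mathsf{BR}(x)$. Then $v^y(x_y)\ge V^\star$, so $x_y\le x^\star_y$ by Lemma 2.1(a). Also $y\in\mathsf{BR}(x^\star)$: this follows from (1) if $x^\star_y>0$, and from $x_y=x^\star_y$ otherwise. Since $u^y(x_y)\le u^y(x^\star_y)$, the strategy $x^\star$ is optimal.

If $(x,y)$ also attains $U^\star$, strict monotonicity forces $x_y=x^\star_y$. Then $V(x)=V^\star$, and so $x\ge x^\star$. If $x$ is moreover conservative, each target it covers is a best response, which gives $x\le x^\star$. ∎

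## 3 Bargain: An Elementary Robust Search Algorithm

### 3.1 Design and analysis of Bargain

We are given an accuracy $\delta>0$ and bounds $\underline x\le x^\star\le\overline x$ in $\mathbb R^n$. Put

$$K=\{z\in\mathcal X:\underline x\le z\le\overline x\},\qquad\alpha=\max_y(\overline x_y-\underline x_y).$$

If $\alpha\le\delta$, any point of $K$ is a valid output, so assume $\alpha>\delta$. For a vector $\ell$ of lower bounds, define

$$\Phi(\ell)=\max\Big\{\prod_{i=1}^n(z_i-\ell_i):z\in K,\ z\ge\ell\Big\}.$$

A maximizer is the Nash bargaining solution for $K$ with disagreement point $\ell$.

> **Algorithm 1: Bargain**
>
> Set $\varepsilon=\frac{\delta}{4C}$, $\lambda=\frac{\varepsilon}{C}$, $N=\lceil n\ln(1+\alpha/\lambda)\rceil$, and $\ell\leftarrow\underline x-\lambda\mathbf 1$.
>
> 1. **Minimize.** Repeat $N$ times: query a point $x$ attaining $\Phi(\ell)$, receive $y$, and set $\ell_y\leftarrow x_y$.
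> 2. **Select.** Let $P$ be the set of points queried so far. While $|P|>1$: query the coordinatewise minimum $m$ of $P$, receive $y$, and delete one $x\in P$ with $x_y=m_y$. Call the survivor $b$.
> 3. **Conserve.** For each target $y$, start with $[p,q]\leftarrow[\max\{\underline x_y,0\},\,b_y]$. While $q-p>\delta/2$: query $b$ with coordinate $y$ lowered to $r=(p+q)/2$, and set $p\leftarrow r$ if the answer is $y$ and $q\leftarrow r$ otherwise. Then set $\hat x_y\leftarrow q$.
>
> Return $\hat x$.

The algorithm is well defined for arbitrary answers whenever $K\neq\emptyset$. Indeed, the compact set defining $\Phi(\ell)$ starts as $K$ and afterwards contains the previous query. All queries and the output lie in $\mathcal X$ by downward closure.

In the next three lemmas, the oracle is $\varepsilon$-approximate.

**Lemma 3.1 (Minimize).** *Some query $x$ in Step 1 has $V(x)\le V^\star+2\varepsilon$.*

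*Proof.* Suppose not. Then each answer $y$ has $v^y(x_y)>V^\star+\varepsilon$, so $x_y<x^\star_y-\lambda$ by Lemma 2.1(c). Hence $\ell\le x^\star-\lambda\mathbf 1$ throughout. Since $x^\star\in K$, we always have $\Phi(\ell)\ge\lambda^n$.

Consider an iteration that queries $x$, receives $y$, and raises $\ell$ to $\ell'$. The numbers $d_i=x_i-\ell_i$ are positive, as their product is $\Phi(\ell)$. Take any $z\in K$ with $z\ge\ell'$. By convexity, the segment from $x$ to $z$ is feasible for the problem defining $\Phi(\ell)$. Differentiating the logarithm of the product along this segment at the maximizer $x$ gives

$$\sum_i\frac{z_i-x_i}{d_i}\le0.$$

Now $x_i-\ell'_i$ equals $d_i$ for $i\ne y$ and vanishes for $i=y$. Therefore

$$\sum_i\frac{z_i-\ell'_i}{d_i}\le n-1,\qquad\text{and by AM–GM,}\qquad\prod_i\frac{z_i-\ell'_i}{d_i}\le\Big(1-\frac1n\Big)^n<\frac1e.$$

Thus $\Phi(\ell')<\Phi(\ell)/e$. Initially $\Phi\le(\alpha+\lambda)^n$, so after $N$ iterations $\Phi<e^{-N}(\alpha+\lambda)^n\le\lambda^n$, a contradiction. ∎

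The principal never observes $V$, so it cannot read off which query was good. Step 2 gets around this by repeatedly discarding a candidate that is nearly the worst.

**Lemma 3.2 (Select).** *The survivor satisfies $V(b)\le V^\star+3\varepsilon$.*

*Proof.* Take $x$ from Lemma 3.1. If $x=b$, we are done. Otherwise $x$ was deleted after a query $m\le b$ whose answer $y$ had $m_y=x_y$. Hence

$$V(b)\le V(m)\le v^y(x_y)+\varepsilon\le V(x)+\varepsilon\le V^\star+3\varepsilon.\qquad∎$$

**Lemma 3.3 (Conserve).** *For every target $y$, $|\hat x_y-x^\star_y|\le\delta$.*

*Proof.* We claim that the bisection maintains

$$p\le x^\star_y+C\varepsilon\qquad\text{and}\qquad v^y(q)\le V^\star+4\varepsilon.$$

Both hold initially, the second by Lemma 3.2. If the answer is $y$, then $v^y(r)\ge V^\star-\varepsilon$, so $r\le x^\star_y+C\varepsilon$ by Lemma 2.1(a). If the answer is $i\ne y$, then $v^y(r)\le v^i(b_i)+\varepsilon\le V^\star+4\varepsilon$. This proves the claim.

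At termination, Lemma 2.1(b) and $4C\varepsilon=\delta$ give

$$x^\star_y-\delta\le q\le p+\delta/2\le x^\star_y+3\delta/4.\qquad∎$$

**Theorem 3.4.** *Let $\underline x\le x^\star\le\overline x$ and $0<\delta<\alpha$. Given a $\frac{\delta}{4C}$-approximate oracle, Bargain returns $\hat x\in\mathcal X$ with $\|\hat x-x^\star\|_\infty\le\delta$ after at most*

$$2\Big\lceil n\ln\Big(1+\frac{4C^2\alpha}{\delta}\Big)\Big\rceil+n\Big\lceil\log_2\frac{2\alpha}{\delta}\Big\rceil=O\Big(n\log\frac{2C^2\alpha}{\delta}\Big)$$

*queries. For the box $[0,1]^n$, this is $O(n\log\frac{2C}{\delta})$.*

*Proof.* Accuracy is Lemma 3.3. Steps 1 and 2 use at most $N$ queries each. Each of the $n$ bisections starts from an interval of length at most $\alpha$ and stops at length at most $\delta/2$. ∎

Since $n\ge2$ and $\frac{\delta}{33C^3n}\le\frac{\delta}{4C}$, this gives the full guarantee of [HLNW22, Theorem 3.9].

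### 3.2 Comparison to prior work

**The centroid approach.** Clinch keeps $x^\star$ inside its search region, so it backs each cut away from the centroid to allow for oracle error. This calls for Grünbaum's inequality [Grü60] and a perturbed version of it. The perturbed version degrades in thin directions. Such coordinates are therefore frozen, following [LPV18], and volumes of different dimensions must then be compared. These steps occupy Appendix B.2 of [HLNW22].

**Our simplifications.** We cut exactly at the query and allow $x^\star$ to be lost. That can happen only once a good point has been queried, and Step 2 then recovers one. The initial shift by $\lambda$ keeps the potential above $\lambda^n$ until then, so thin directions need no treatment. Finally, the potential is a product of $n$ numbers, which is why AM–GM can replace Grünbaum's inequality.

Both results count only queries. Where [HLNW22] assumes exact centroids, we assume exact maximization of $\sum_i\ln(z_i-\ell_i)$ over a known convex set.

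**Remark 3.5 (The tolerance is tight).** Let $C\ge2$, $0<\varepsilon<1/C$, and $\mathcal X=[0,1]^2$. Take $v^2(p)=(1-p)/C$ and $v^1=v^2+\varepsilon$, so that $x^\star=(1,1-C\varepsilon)$. Swapping the targets gives $x^\star=(1-C\varepsilon,1)$. Naming a least-covered target is an $\varepsilon$-approximate oracle for both games. Hence no algorithm can guarantee accuracy $\delta$ in both unless $\varepsilon\le2\delta/C$.

## 4 Extending Bargain to Non-Myopic Agents

The game is now repeated for $T$ rounds. The principal commits to a policy, and the agent chooses responses $y_t$ to the resulting strategies $x^{(t)}$ so as to maximize $\sum_t\gamma^tv^{y_t}(x^{(t)}_{y_t})$, where $0<\gamma<1$. The principal's regret is $TU^\star-\sum_tu^{y_t}(x^{(t)}_{y_t})$.

**Regularity assumptions.** Here we need the two remaining assumptions of [HLNW22]. Each $u^y$ is $C$-Lipschitz. Also, for a known $W\in(0,1]$, any target $y$ that is ever a best response is a best response to some $x\in\mathcal X$ with $x_y\ge W$. Lemma 2.1(a) and (1) then give

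$$x^\star_y\ge W\ \text{ for }y\in\mathsf{BR}(x^\star),\qquad x^\star_y=0\ \text{ otherwise.}\tag{2}$$

### 4.1 Delays and audits

We use two lemmas, both proved in Appendix A. The first is the delay principle of [HLNW22].

**Lemma 4.1 (Delay).** *If a deterministic policy makes no use of $y_t$ in rounds $t+1,\dots,t+D$, then $y_t\in\mathsf{BR}^\varepsilon(x^{(t)})$ for $\varepsilon=T_\gamma e^{-D/T_\gamma}$. If it never uses $y_t$, then $y_t\in\mathsf{BR}(x^{(t)})$.*

Without knowing $\gamma$, we cannot tell whether past delays were long enough, so we test each estimate. Given $\hat x\in\mathcal X$ and $0<\delta\le\frac{W}{6C^2}$, put $\mu=3C^2\delta$ and $S=\{y:\hat x_y>W/2\}$. We say that $\hat x$ *passes the $\delta$-audit* if:

- (i) $\hat x_y\le\delta$ for all $y\notin S$;
- (ii) $\sum_{y\in S}(\hat x_y+\mu)e_y\notin\mathcal X$;
- (iii) for each $y\in S$, the query $\hat x-\mu e_y$ is answered by $y$.

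These queries are feasible because $\mu\le W/2$. If $\hat x$ passes, then $S\neq\emptyset$ by (ii). Its *perturbation* is then $\hat x-\mu e_{\hat y}$, where $\hat y$ maximizes $u^y(\hat x_y-\mu)$ over $y\in S$.

**Lemma 4.2 (Audit).** *Suppose the oracle is $\frac{\delta}{4C}$-approximate.*

- *(a) If $\|\hat x-x^\star\|_\infty\le\delta$, then $\hat x$ passes, and its perturbation earns at least $U^\star-4C^3\delta$ against any best response.*
- *(b) If $\hat x$ passes, then $\|\hat x-x^\star\|_\infty\le7C^4\delta$.*

### 4.2 A single policy for all discount factors

The policy doubles its delay in every epoch. It sharpens its accuracy after a passed audit and restarts its search after a failed one. All ties are broken deterministically.

> **Algorithm 2: AuditedBargain**
>
> Let $\delta_k=4^{-k}\frac{W}{6C^3}$. Start with $k=0$, $B=[0,1]^n$, and $\tilde x=0$. In epochs $j=1,2,\dots$:
>
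> 1. Run Bargain with accuracy $\delta_k$ and box $B$, and apply the $\delta_k$-audit to its output $\hat x$. Each query takes one round. After each query, play $\tilde x$ for $2^j$ waiting rounds and ignore their responses.
> 2. If $\hat x$ passes, set $\tilde x$ to its perturbation, set $B\leftarrow\{z:\|z-\hat x\|_\infty\le7C^4\delta_k\}$, and increment $k$. Otherwise reset $k\leftarrow0$ and $B\leftarrow[0,1]^n$.

**Theorem 4.3.** *For every $\gamma\in(0,1)$, AuditedBargain has regret*

$$O\Big(n\log\frac{2C}{W}\cdot\Big(\log T+T_\gamma\log\frac{2CT_\gamma}{W}\Big)\Big).$$

*Proof.* In each epoch, $B$ meets $\mathcal X$ and $\alpha/\delta_k$ equals $6C^3/W$ or $56C^4$. So an epoch makes between $1$ and $Q=O(n\log\frac{2C}{W})$ queries, whatever the answers. In particular, at most $\log_2T+1$ epochs begin.

Let $A=24C^4T_\gamma^3/W$, and let $J$ be the least integer with $2^J\ge4T_\gamma\ln A$. For $j\ge J$, the number $s=2^j/T_\gamma$ satisfies $s\ge\ln A+3s/4\ge\ln(As^2)$. Hence

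$$T_\gamma e^{-s}\le\frac{T_\gamma}{As^2}=\frac{\delta_j}{4C}\le\frac{\delta_k}{4C},$$

as $k<j$ in epoch $j$. By Lemma 4.1, from epoch $J$ on the answers are accurate enough for Theorem 3.4 and Lemma 4.2.

At the end of epoch $J$ we have $x^\star\in B$, either by Lemma 4.2(b) or because of a reset. By induction, every later completed epoch finds a $\delta_k$-accurate estimate, passes its audit, and keeps $x^\star\in B$. So epoch $j>J$ runs with $k\ge j-J-1$.

The agent best responds in waiting rounds. By Lemma 4.2(a), each waiting round of an epoch $j\ge J+2$ therefore has regret at most $4^{J+2-j}$. Every other round has regret at most $1$. The total is at most

$$Q(\log_2T+1)+Q\sum_{j\ge1}2^j\min\{1,4^{J+2-j}\}\le Q\big(\log_2T+1+12\cdot2^J\big).$$

Since $2^J<8T_\gamma\ln A$, the bound follows. ∎

## 5 Conclusion

Near-optimal robust search in security games follows from the first-order condition for Nash bargaining and the AM–GM inequality. We close with two questions.

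First, the search uses convexity of $\mathcal X$ only for the derivative in Lemma 3.1. What is the query complexity when $\mathcal X$ is closed and downward closed but not convex?

Second, an audit removed the cost of not knowing $\gamma$ in SSGs. Do stochastic demand learning and general finite Stackelberg games admit similarly cheap tests?

## A Supplementary Material for Non-Myopic Agents (Section 4)

### A.1 Delayed feedback (proof of Lemma 4.1)

Against a deterministic policy, an optimal agent almost surely plays a utility-maximizing sequence of responses. Replace $y_t$ in this sequence by a best response and keep all other responses fixed. The agent gains $\gamma^t\big(V(x^{(t)})-v^{y_t}(x^{(t)}_{y_t})\big)$ in round $t$. The next $D$ rounds are unchanged, and the later loss is at most

$$\sum_{s>t+D}\gamma^s\le\gamma^tT_\gamma e^{-D/T_\gamma}.$$

If $y_t$ is never used, there is no later loss. By optimality, the gain cannot exceed the loss. ∎

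### A.2 Auditing an estimate (proof of Lemma 4.2)

Write $\varepsilon=\frac{\delta}{4C}$.

**Part (a).** By (2) and $\delta\le W/6$, we have $S=\mathsf{BR}(x^\star)$, and (i) holds. The vector in (ii) strictly exceeds $x^\star$ on $S$ and agrees with it elsewhere. If it were feasible, its value under $V$ would be below $V^\star$. So (ii) holds.

For $y\in S$ we have $\hat x_y-\mu\le x^\star_y-2C^2\delta$. The slope bounds give

$$v^y(\hat x_y-\mu)\ge V^\star+2C\delta,\qquad v^i(\hat x_i)\le V^\star+C\delta\quad(i\ne y).$$

Since $C\delta>\varepsilon$, we get $\mathsf{BR}^\varepsilon(\hat x-\mu e_y)=\{y\}$, which proves (iii).

By Proposition 2.2, $U^\star=u^y(x^\star_y)$ for some $y\in S$. The perturbation has the unique best response $\hat y$, so it earns

$$u^{\hat y}(\hat x_{\hat y}-\mu)\ge u^y(\hat x_y-\mu)\ge U^\star-C(\mu+\delta)\ge U^\star-4C^3\delta.$$

**Part (b).** By (ii) and downward closure, some $y\in S$ has $x^\star_y<\hat x_y+\mu$. The upper slope bound gives $v^y(\hat x_y-\mu)\le V^\star+2C\mu$. By (iii),

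$$V(\hat x)\le V(\hat x-\mu e_y)\le V^\star+2C\mu+\varepsilon.$$

Lemma 2.1(b) now gives $\hat x_i\ge x^\star_i-2C^2\mu-C\varepsilon\ge x^\star_i-7C^4\delta$ for every $i$.

In the other direction, (i) gives $\hat x_i\le x^\star_i+\delta$ for $i\notin S$. For $i\in S$, (iii) gives $v^i(\hat x_i-\mu)\ge V^\star-\varepsilon$. Lemma 2.1(a) then yields $\hat x_i\le x^\star_i+\mu+C\varepsilon\le x^\star_i+7C^4\delta$. ∎
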